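\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\gc}{\mathcal{G}}
\DeclareMathOperator{\cell}{Cell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\lann}{lann}
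\DeclareMathOperator{\rann}{rann}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Convergence of the colocalization spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shamir's spectral sequence computes the colocalization of an $R$-module at a hereditary torsion class of $\pi_*R$-modules, provided its $\E^2$-page has finitely many columns. We study it without this hypothesis. For every $\sphere$-algebra and every torsion class, strong convergence for all modules is equivalent to a uniform vanishing line on some finite page. If $\pi_*R$ is a Noetherian PI ring of Krull dimension $d$, then for every torsion class and every module the colocalization is reached by running the spectral sequence $d+1$ times, each abutment being the next input. The number $d+1$ is optimal. Already for $d=1$ it can happen that no spectral sequence with Shamir's $\E^2$-page converges to the colocalization.
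\end{abstract}

\maketitle

\section{Introduction}

Fix an $\sphere$-algebra (or a dga) $R$, put $A=\pi_*R$, and let $\tc$ be a \emph{hereditary torsion class} of graded left $A$-modules: a class closed under submodules, quotients, extensions, coproducts and shifts. An $R$-module is \emph{$\tc$-cellular} if its homotopy lies in $\tc$. The \emph{colocalization} $\cell^R_\tc M\to M$ is the terminal map to $M$ from a cellular module. In the same way an $A$-module $X$ has a colocalization $\cell^A_\tc X$ among complexes with torsion cohomology.

In \cite{Shamir}, Shamir attaches to every $R$-module $M$ a map $CM\to M$ and a conditionally convergent spectral sequence
\[
(*)\qquad \E^2_{p,q}=H^{-p}(\cell^A_\tc\pi_*M)_q\ \Rightarrow\ \pi_{p+q}(CM),
\]
a non-commutative version of Greenlees' local cohomology spectral sequence. We say that $(*)$ \emph{converges strongly to $\pi_*\cell^R_\tc M$} if it converges strongly and $CM\to M$ is the colocalization. Shamir's main theorem \cite[Theorem 1]{Shamir} asserts this when $\E^2$ has only finitely many non-zero columns. That hypothesis can fail even if $A$ is a finite-dimensional algebra. Our first result weakens it to a hypothesis which, for the class of all modules, is also necessary.

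\begin{mainthm}\label{thm:one}
Let $R$ be an $\sphere$-algebra and $\tc$ a hereditary torsion class of $\pi_*R$-modules. If some page of the spectral sequence $(*)$ of a module $M$ has only finitely many non-zero columns, then $(*)$ converges strongly to $\pi_*\cell^R_\tc M$. Moreover, the following are equivalent.
\begin{enumerate}
\item For every $M$, $(*)$ converges strongly to $\pi_*\cell^R_\tc M$.
\item For every $M$, $(*)$ converges strongly to $\pi_*CM$.
\item There is $r\geq2$ such that $d_r$ vanishes on the column $\E^r_{0,*}$ for every $M$.
\item There is $r\geq 2$ such that $\E^r_{p,*}=0$ for all $p\leq-r$ and every $M$.
\end{enumerate}
Conditions (3) and (4) hold for the same values of $r$.
\end{mainthm}

These conditions are strictly weaker than boundedness of $\E^2$ for all modules (Example~\ref{exa:strict}). They are equivalent to it when $R$ has zero differential (Example~\ref{exa:formal}).

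When they fail, $CM$ may not be cellular. It still has the same colocalization as $M$, so one can apply $(*)$ again, with $CM$ in place of $M$. Our second result says that over a large class of rings this process stops after a number of steps which depends only on the Krull dimension.

For an ideal $J$ of $A$, let $\dim J$ be the supremum of the lengths of chains of homogeneous primes containing $J$. The \emph{dimension} of the ring is $\dim 0$. A Noetherian ring $A$ is \emph{centrally separated} if, for every prime $P$, each non-zero ideal of $A/P$ contains a non-zero homogeneous central element. Let $V$ be a set of primes which is closed under passing to larger primes. The modules in which every element is killed by a product of primes from $V$ form a hereditary torsion class $\tc_V$. For example, if $V$ is the set of primes containing an ideal $I$, then $\tc_V$ is the class of $I$-power torsion modules.

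\begin{mainthm}\label{thm:two}
Let $R$ be an $\sphere$-algebra such that $A=\pi_*R$ is left and right Noetherian, centrally separated, and of finite dimension $d$. Let $\tc=\tc_V$, let $\delta$ be the largest dimension of a prime in $V$ (or $-1$ if $V$ is empty), and put
\[ n=\min(d+1,\ \delta+2).\]
Then $C^nM\simeq\cell^R_\tc M$ for every $R$-module $M$. Thus the last of the conditionally convergent spectral sequences
\[ H^{-p}(\cell^A_\tc\pi_*C^jM)_q\ \Rightarrow\ \pi_{p+q}(C^{j+1}M),\qquad 0\leq j<n,\]
abuts to $\pi_*\cell^R_\tc M$.
\end{mainthm}

Every Noetherian PI ring is centrally separated, and all its hereditary torsion classes have the form $\tc_V$ (Remark~\ref{rem:PI}). For such rings of finite dimension, Theorem~\ref{thm:two} therefore has no hypothesis on $\tc$ or on $M$. If $d=0$, as for the group ring of a finite group over a Morava K-theory, a single spectral sequence suffices. If $\delta=0$, as for the kernel of an augmentation to a field, two suffice.

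One would naturally hope that one spectral sequence is always enough, possibly a differently constructed one. This is false, and the bound in Theorem~\ref{thm:two} is exact.

\begin{mainthm}\label{thm:three}
Let $k$ be a field. In each statement below, $R$ is a dga over $k$ and $\tc$ is the class of $I$-power torsion modules.
\begin{enumerate}
\item For all $0\leq\delta\leq d$ there is an $R$, with $\pi_*R$ finite over a central subring $k[x_1,\dots,x_d]$, and an ideal $I$ of dimension $\delta$, such that $C^{n-1}R$ is not cellular. Here $n=\min(d+1,\delta+2)$.
\item For $(d,\delta)=(1,0)$ one can arrange that $\cell^R_\tc R=0$, while for $M=R$ the group $\E^2_{p,q}$ is non-zero exactly when $p\leq-1$ and $p+q=-1$. Hence no spectral sequence with this $\E^2$-page converges, even weakly, to $\pi_*\cell^R_\tc R$.
\item There is a connective $R$ with $\pi_0R=k$, whose homotopy is a left Noetherian PI ring of dimension one, such that for $I=\pi_{>0}R$ none of the modules $C^jR$ is cellular.
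\end{enumerate}
\end{mainthm}

By (3), the Noetherian hypothesis in Theorem~\ref{thm:two} is needed on both sides. The same example shows that the convergence statement of \cite[Theorem 3]{Shamir}, about bounded-above modules over connective algebras, does not extend to $M=R$. For bounded-above modules, on the other hand, connectivity of $R$ is the only hypothesis needed (Corollary~\ref{cor:connective}). We do not know whether central separation can be omitted from Theorem~\ref{thm:two}.

Apart from \cite{Shamir}, the closest earlier work concerns unbounded complexes over an ordinary ring. Chach\'olski, Neeman, Pitsch and Scherer \cite{CNPS} resolve such complexes by a class of injectives, using truncations. They show that this works over commutative Noetherian rings of finite Krull dimension and can fail in infinite dimension; see also Neeman~\cite{Neeman}. The cone of $CM\to M$ is an injective completion in the sense of Biedermann \cite{Biedermann}, who follows Bousfield \cite{Bousfield}. Relations between composites of ghosts, collapse and vanishing lines appear in \cite{Christensen} and \cite{HPS}, and the proof of Theorem~\ref{thm:one} uses these ideas. The filtration by dimension in the proof of Theorem~\ref{thm:two} is modelled on the commutative case, as in \cite{BIK}. The main new ingredient there is a result on the local cohomology of infinite products, Proposition~\ref{pro:product}.

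\subsection*{Organization of this paper}
Section~\ref{sec:ghosts} contains background material and exhibits $C$ as an exact functor. Section~\ref{sec:algebra} is purely algebraic and leads up to Proposition~\ref{pro:product}. In Section~\ref{sec:ss} we recall the spectral sequence and give a criterion for its abutment to be cellular. Theorems~\ref{thm:one} and~\ref{thm:two} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:three} in Section~\ref{sec:sharp}. Section~\ref{sec:loops} gives an application to loop spaces.

\subsection*{Setting, conventions and notation}
We regard the derived category $\D(R)$ of left $R$-modules as a stable $\infty$-category. Limits, $\Hom$ and $\otimes$ in derived categories are derived. Over a graded ring, modules are graded left modules, and ideals are homogeneous and two-sided. We often suppress grading shifts. A central element is one that commutes with all others, without signs. The unit ideal has dimension $-1$. For $\mathbb Z$-graded rings the graded and ungraded meanings of ``prime'' and of ``Noetherian'' agree \cite{NVO}. The largest $\tc$-torsion submodule of $X$ is $tX$, and $X$ is \emph{torsion-free} if $tX=0$. ``Modulo torsion'' means in the quotient of the category of $A$-modules by $\tc$. The differential $d_r$ has bidegree $(-r,r-1)$.

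\section{Cellular approximation and ghosts}\label{sec:ghosts}

An $R$-module is \emph{$\tc$-null} if it receives no non-zero map from a cellular module. Null modules are closed under triangles and limits. A map with cellular source and null cone is a colocalization. The same applies to complexes of $A$-modules, where a complex of torsion-free injectives in non-negative cohomological degrees is null (see \cite[Section 5]{Shamir}).

By Brown representability, every injective $A$-module is the homotopy of an $R$-module. If $\pi_*E$ is injective, then homotopy classes of maps $M\to E$ correspond bijectively to $A$-linear maps $\pi_*M\to\pi_*E$.

\begin{definition}
A map $f$ of $R$-modules is a \emph{ghost} if the image of $\pi_*f$ is in $\tc$. A module $N$ is \emph{nilpotent} if, for some $m\geq1$, every composite of $m$ ghosts with target $N$ is zero. An \emph{Adams tower} of $M$ is a tower of ghosts
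\[ M=M_0\leftarrow M_1\leftarrow M_2\leftarrow\cdots\]
in which the cone $I_s$ of each map $M_{s+1}\to M_s$ has torsion-free injective homotopy.
\end{definition}

To build an Adams tower, let $\pi_*I_s$ be the injective hull of $\pi_*M_s/t\pi_*M_s$ and let $M_{s+1}$ be the fibre of $M_s\to I_s$. We call this the \emph{minimal} tower.

Ghosts form an ideal. Nilpotent modules form a thick subcategory: if $m'$ and $m''$ work for the outer terms of a triangle, then $m'+m''$ works for the middle term. Nilpotent modules are null, because the identity of a cellular module is a ghost. Every ghost into $I_s$ is zero. Hence every composite of $s$ ghosts into the cone $M/M_s$ is zero, and every composite of $s$ ghosts into $M$ lifts to $M_s$. For the same reason a map $M\to M'$ extends to a map between any given Adams towers.

The next lemma is a form of the standard uniqueness of completions \cite{Bousfield,Biedermann}.

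\begin{lemma}\label{lem:C}
There is an exact functor $C$ on $\D(R)$ and a natural map $CM\to M$ with the following property. If $M=Y_0\leftarrow Y_1\leftarrow\cdots$ is a tower of ghosts and all the cones $M/Y_s$ are nilpotent, then $CM\simeq\lim Y_s$ over $M$. The cone of $CM\to M$ is null, and it is zero if $M$ is cellular.
\end{lemma}
\begin{proof}
Let $h^M$ be the restriction of $\Hom_R(M,-)$ to nilpotent modules. For a tower as in the statement we have $\colim h^{Y_s}=0$, so $h^M\simeq\colim h^{M/Y_s}$. The Yoneda lemma gives, naturally in the $R$-module $Z$,
\[ \Nat(h^M,h^Z)\simeq\lim\Hom_R(Z,M/Y_s)\simeq\Hom_R(Z,\lim M/Y_s).\]
The left side does not involve the tower and is exact in $M$. Such towers always exist, since Adams towers are examples. So $\widehat M=\lim M/Y_s$ is an exact functor of $M$, and the map $M\to\widehat M$ corresponds to the identity of $h^M$. Let $CM$ be its fibre. The module $\widehat M$ is a limit of null modules. If $M$ is cellular we may use the constant tower.
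\end{proof}

In particular, $C^jM\to M$ is the colocalization if and only if $C^jM$ is cellular.

\section{Colocalization over a centrally separated ring}\label{sec:algebra}

In this section $A$ is a left and right Noetherian, centrally separated graded ring of dimension $d<\infty$, and $\tc=\tc_V$. Let $\kc_i$ be the torsion class given by the primes of dimension at most $i$. Every ideal $J$ contains a product of primes containing $J$. So a module is in $\kc_i$ exactly when each of its elements is killed by an ideal of dimension at most $i$. Thus $\kc_{-1}=0$, and $\kc_d$ contains every module.

The first two lemmas are graded cases of results of Jategaonkar on rings with the strong second layer condition; see \cite[Chapters 12--14]{GW}. We give direct proofs. We write $\lann$ and $\rann$ for left and right annihilators.

\begin{lemma}\label{lem:symmetry}
If an $A$-bimodule $B$ is finitely generated on each side, then $\dim\lann B=\dim\rann B$.
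\end{lemma}
\begin{proof}
By symmetry it suffices to show that $\dim\rann B\leq m$ implies $\dim\lann B\leq m$. We use induction on $m$, the case $m=-1$ being trivial. Both dimensions are the maxima of their values on the factors of a finite filtration. Choosing sub-bimodules with maximal annihilators, we reduce to the case where all non-zero sub-bimodules of $B\neq0$ have the same left annihilator $P$ and the same right annihilator $P'$. These ideals are prime. We must show that each prime $P_1\supsetneq P$ has dimension less than $m$.

Choose a non-zero homogeneous central element $c$ of $A/P$ in $P_1/P$. Left multiplication by $c$ is injective on $B$, since its kernel is a sub-bimodule killed by $c$. It becomes bijective after tensoring with the Goldie quotient ring of $A/P'$, because the resulting module has finite length. So $B/cB$ is Goldie torsion on the right. One regular element of $A/P'$ kills a finite set of left generators of $B/cB$, and hence kills $B/cB$. Thus $\rann(B/cB)\supsetneq P'$. By induction, $J=\lann(B/cB)$ has dimension less than $m$.

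Homogeneous right generators $b_1,\dots,b_l$ of $B$ give an embedding of left modules $A/P\to B^l$, $a\mapsto(ab_1,\dots,ab_l)$. The $c$-power torsion of its cokernel is killed by some $c^h$. If $a\in J^{h+1}$, then the image of $a$ has the form $c^{h+1}w$, because $JB\subseteq cB$. Then $c^hw$ lies in the image of $A/P$, so $a$ is a multiple of $c$ in $A/P$. Therefore $J^{h+1}\subseteq P_1$, whence $J\subseteq P_1$ and $\dim P_1<m$.
\end{proof}

\begin{lemma}\label{lem:stable}
The class $\kc_i$ is closed under essential extensions.
\end{lemma}
\begin{proof}
Suppose the $\kc_i$-torsion submodule $U$ of a module $E$ is essential and proper. Choose a cyclic $X\subseteq E$ whose image $W$ in $E/U$ is non-zero and has maximal annihilator $P$. Then $P$ is prime and $\dim P>i$. Some ideal $J$ with $\dim J\leq i$ kills $X\cap U$, so $JPX=0$. The bimodule $(J\cap P)/JP$ is killed by $J$ on the left. By Lemma~\ref{lem:symmetry} there is $J'$ with $\dim J'\leq i$ and $(J\cap P)J'\subseteq JP$. Hence $X'=JJ'X$ is killed by $P$.

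Choose a non-zero homogeneous central $c\in(J+P)/P$. It kills the essential submodule $X'\cap U$ of $X'$. As $X'$ is Noetherian, $c^hX'\cap\ker c=0$ for large $h$, so $c^hX'=0$. Then $c^hJJ'$ kills $W$, and so is zero in $A/P$. This is impossible, since $P$ is prime and contains neither $J$ nor $J'$.
\end{proof}

By Lemma~\ref{lem:stable}, the $\kc_i$-torsion submodule of an injective is a direct summand. So the $\kc_i$-colocalization of $X$ is the torsion part of an injective resolution, and its cohomology is
\[ H^s_i(X):=H^s(\cell^A_{\kc_i}X)=\colim_{\dim J\leq i}\Ext^s_A(A/J,X).\]
These functors commute with filtered colimits. For $X\in\kc_i$ we have $H^0_i(X)=X$ and $H^s_i(X)=0$ for $s>0$.

For a prime $P$, let $A(P)$ be obtained from $A/P$ by inverting all non-zero homogeneous central elements. For an $A/P$-module $X$ put $X(P)=A(P)\otimes_{A/P}X$. The kernel and cokernel of $X\to X(P)$ are directed unions of submodules, each killed by such an element.

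\begin{lemma}\label{lem:vanishing}
\begin{enumerate}
\item If $\dim P>i$, then $H^*_i$ vanishes on $A(P)$-modules.
\item If $X\in\kc_j$ and $j\geq i$, then $H^s_i(X)=0$ for $s>j-i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\dim J\leq i$. The bimodule $\Tor^A_s(A/P,A/J)$ is finitely generated on each side and killed by $J$ on the right. By Lemma~\ref{lem:symmetry} its left annihilator strictly contains $P$, so it is killed by a non-zero homogeneous central element of $A/P$. Thus $\Tor^A_*(A(P),A/J)=0$. By change of rings, $\Ext^*_A(A/J,-)$ vanishes on $A(P)$-modules. This proves (1).

For (2) use induction on $j$, starting from $j=i$. By colimits and extensions we may assume that $X$ is killed by a prime $P$ of dimension $j>i$. The kernel and cokernel of $X\to X(P)$ are in $\kc_{j-1}$. Now apply (1) and the long exact sequences.
\end{proof}

\begin{definition}
A module $X$ is \emph{$i$-pure} if $X\in\kc_i$ and $H^*_{i-1}(X)=0$.
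\end{definition}

\begin{lemma}\label{lem:pure}
The $i$-pure modules are closed under kernels, cokernels, extensions and injective hulls. If $X$ is $i$-pure, then so are $tX$ and, for every ideal $J$, the submodule $X[J]=\{x\mid Jx=0\}$.
\end{lemma}
\begin{proof}
Extensions are clear, and injective hulls follow from Lemma~\ref{lem:stable}. On $\kc_i$ we have $H^s_{i-1}=0$ for $s>1$, so $H^1_{i-1}$ is right exact. Hence if $X$ is pure and a quotient $X/X'$ has no $\kc_{i-1}$-torsion, then $X/X'$ is pure, and so is $X'$. This applies to the kernel of a map of pure modules. The cokernel is then pure by the long exact sequence.

It also applies to $X'=X[J]$. Indeed, suppose $JJ'x=0$ with $\dim J'<i$. Lemma~\ref{lem:symmetry} for the bimodule $J/JJ'$ gives $J''$ with $\dim J''<i$ and $J''J\subseteq JJ'$. So $Jx$ is in $\kc_{i-1}$, and is therefore zero. Finally, $tX$ is a directed union of modules $X[J]$.
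\end{proof}

A product of torsion modules need not be torsion. For $i$-pure modules, the next result shows that the failure occurs only in dimensions above $i$.

\begin{proposition}\label{pro:product}
If $(Y_s)$ is a family of $i$-pure modules in $\tc$, then $H^m_i(\prod_sY_s)\in\tc$ for all $m$.
\end{proposition}
\begin{proof}
The minimal injective resolution of each $Y_s$ has pure terms. The product of these resolutions is an injective resolution of $\prod Y_s$ without $\kc_{i-1}$-torsion, so its $\kc_i$-torsion part is a complex of pure modules. Hence $H=H^m_i(\prod Y_s)$ is pure.

Suppose that $H\notin\tc$. Let $P^*$ be maximal among annihilators of non-zero submodules of $H/tH$. This module is pure and torsion-free, so $P^*$ is a prime of dimension $i$ which is not in $V$. Let $\tc^*$ be the torsion class given by the primes not contained in $P^*$. Then $H\notin\tc^*$. Put
\[ \gc=\{X\mid H^l_i(X)\in\tc^*\text{ for all }l\}.\]
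We shall reach a contradiction by showing that $\prod Y_s\in\gc$.

The class $\gc$ is closed under filtered colimits and has the two-out-of-three property for short exact sequences. It contains every $A(P)$-module with $P\neq P^*$. For $\dim P>i$ this is Lemma~\ref{lem:vanishing}(1). For $\dim P\leq i$ we have $P\not\subseteq P^*$, so the module lies in $\kc_i\cap\tc^*$.

\emph{Step 1. Let $\bar A=A/P$ for a prime $P\not\subseteq P^*$, or let $\bar A=(A/P)[c^{-1}]$ for a prime $P\subsetneq P^*$ and a non-zero homogeneous central $c\in P^*/P$. Then every $\bar A$-module $X$ is in $\gc$.}

Use Noetherian induction on an ideal $J$ of $\bar A$ which kills $X$; the unit ideal is trivial. If $J$ is proper and not prime, then $X$ is an extension of two modules killed by larger ideals. If $J$ is prime, it contracts to a prime $P'\neq P^*$ of $A$. Then $X(P')\in\gc$. The kernel and cokernel of $X\to X(P')$ are directed unions of $\bar A$-modules killed by larger ideals, so they are in $\gc$ too. Hence $X\in\gc$.

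\emph{Step 2. For every ideal $J$ and every family $(Y_s)$ of $i$-pure modules in $\tc$ killed by $J$, the product $X=\prod Y_s$ is in $\gc$.}

Again use Noetherian induction. If $J$ is proper and not prime, then $J\supseteq J_1J_2$ for two larger ideals. By Lemma~\ref{lem:pure} the induction hypothesis applies to the families $Y_s[J_1]$ and $Y_s/Y_s[J_1]$, so $X\in\gc$. Now let $J=P$ be prime. If $P\not\subseteq P^*$, use Step 1. If $P=P^*$, then each element of $Y_s$ is killed by an ideal strictly containing $P^*$, since $P^*\notin V$. Such an ideal has dimension less than $i$, so $Y_s=0$.

Finally let $P\subsetneq P^*$, and choose $c$ as in Step 1. Then $X[c^{-1}]\in\gc$. The kernel and cokernel of $X\to X[c^{-1}]$ are
\[ \colim_h\prod_s\ker(c^h\colon Y_s\to Y_s)\qquad\text{and}\qquad\colim_h\prod_sY_s/c^hY_s.\]
For fixed $h$, the factors are pure, torsion, and killed by the ideal generated by $P$ and $c^h$. So both colimits are in $\gc$ by induction, and $X\in\gc$.

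The case $J=0$ of Step 2 gives the required contradiction.
\end{proof}

\begin{remark}\label{rem:PI}
Let $A$ be any Noetherian graded PI ring. A non-zero ideal of a prime PI ring meets the centre non-trivially \cite[Section 13.6]{MR}, and the centre is graded. So $A$ is centrally separated. Also $A$ is fully bounded, so the annihilator of a finitely generated module $X$ is the annihilator of finitely many of its elements \cite[Chapter 9]{GW}. We may take these homogeneous. Thus $A/\lann X$ embeds in a finite sum of shifts of $X$. It follows that any hereditary torsion class $\tc$ equals $\tc_V$ for $V=\{P\mid A/P\in\tc\}$.
\end{remark}

\section{The spectral sequence and its abutment}\label{sec:ss}

Now $R$ and $\tc$ are arbitrary. Take an Adams tower of $M$, put $M_a=0$ for $a<0$, and write $M_{a,b}=\fib(M_b\to M_a)$. The homotopy spectral sequence of the tower has
\begin{equation}\label{eq:Er}
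\E^r_{-s,q}=\operatorname{im}\bigl(\pi_{q-s}M_{s-1,s+r-1}\to\pi_{q-s}M_{s-r,s}\bigr),\qquad s\geq0.
\end{equation}
Its $\E^1$-page is the complex
\[\pi_*M\to\pi_*I_0\to\pi_*\Sigma I_1\to\pi_*\Sigma^2I_2\to\cdots.\]
This is exact modulo torsion, and all terms but the first are torsion-free injectives. So it is $\cell^A_\tc\pi_*M$. Since maps extend to Adams towers, the spectral sequence is natural and independent of the tower from $\E^2$ on.

This is the spectral sequence $(*)$. Indeed, \cite[Section 6]{Shamir} uses a map $M\to E^0$ and a tower $E^0\leftarrow E^1\leftarrow\cdots$ with zero limit, whose layers realize a complex of the above kind. The modules $\fib(M\to E^0/E^s)$ form an Adams tower, by induction on $s$ and exactness modulo torsion. It has the same spectral sequence, and its limit is Shamir's abutment $\fib(M\to E^0)$.

The spectral sequence converges conditionally to $\pi_*CM$, filtered by the submodules $F^s=\ker(\pi_*CM\to\pi_*M_{s-1})$. By Boardman \cite[Theorems 7.1 and 7.3]{Boardman}, it converges strongly if and only if $\lim^1_r\E^r_{p,q}=0$ for all $p$ and $q$.

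\begin{proposition}\label{pro:criterion}
Suppose $(*)$ converges strongly to $\pi_*CM$. Suppose also that for each $m$ there is $s\geq1$ such that $\E^\infty_{p,q}=0$ whenever $p\leq-s$ and $\pi_{p+q-m}R\neq0$. Then $CM\simeq\cell^R_\tc M$.
\end{proposition}
\begin{proof}
Let $x\in\pi_mCM$. By strong convergence, $F^s$ vanishes in every degree in which $Ax$ can be non-zero. So $Ax$ embeds in the image of $\pi_*M_s\to\pi_*M_{s-1}$, which is torsion.
\end{proof}

\begin{corollary}\label{cor:connective}
If $R$ is connective and $M$ is bounded above, then $(*)$ converges strongly to $\pi_*\cell^R_\tc M$ for every $\tc$.
\end{corollary}
\begin{proof}
Suppose $\pi_qM=0$ for $q>b$. The $A$-modules which vanish above degree $b$ are closed under quotients. They are closed under essential extensions, because the elements of degree above $b$ in any module form a submodule. So the minimal complex of torsion-free injectives \cite[Section 5]{Shamir} shows that $\E^2_{p,q}=0$ for $q>b$. Each group $\E^r_{p,q}$ then stabilizes, and Proposition~\ref{pro:criterion} applies with $s>b-m$.
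\end{proof}

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:two}}\label{sec:proofs}

Let $G^mM$ be the image of $\pi_*M_m\to\pi_*M$. It consists of the elements which lie in the image of some composite of $m$ ghosts, so it is natural in $M$. By \eqref{eq:Er}, $\E^r_{0,*}=G^{r-1}M$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If some page has finitely many columns, then the spectral sequence collapses at a finite stage and Proposition~\ref{pro:criterion} applies. This proves the first assertion and (4)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) is immediate, as is (4)$\Rightarrow$(3) for a given $r$.

(2)$\Rightarrow$(3). Suppose (3) fails. After suspending, we find for each $m\geq1$ a module $M(m)$ and an element $x_m$ of degree zero in $G^mM(m)\setminus G^{m+1}M(m)$. We use the direct sum argument of Emmanouil \cite{Emmanouil}. Let $M=\bigoplus M(m)$. By (2) we have $\lim^1G^mM=0$, so $\pi_*M\to\lim\pi_*M/G^mM$ is onto. Hence there is $x\in\pi_0M$ with $x-(x_1+\dots+x_m)\in G^{m+1}M$ for all $m$. For large $m$ the component of $x$ in $\pi_0M(m)$ is zero. Projecting to $M(m)$ gives $x_m\in G^{m+1}M(m)$, a contradiction.

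(3)$\Rightarrow$(4). We are given that $G^{r-1}=G^r$ on all modules. Applying this to the terms of an Adams tower gives $G^{r-1}=G^m$ for all $m\geq r$. In particular $G^{r-1}N=0$ for nilpotent $N$.

We claim that $M_{a+1}/M_{b+1}\to M_a/M_b$ is a ghost for $0\leq a<b$. Factor it as
\[ M_{a+1}/M_{b+1}\xrightarrow{u}M_{a+1}/M_b\xrightarrow{v}M_a/M_b.\]
The composite of $u$ with the boundary map to $\Sigma M_b$ factors through the ghost $\Sigma M_{b+1}\to\Sigma M_b$. So, modulo torsion, the image of $\pi_*u$ lies in the image of $\pi_*M_{a+1}$. The restriction of $v$ to $M_{a+1}$ factors through the ghost $M_{a+1}\to M_a$. This proves the claim.

Now $\Sigma M_{a,b}=M_a/M_b$. For $s\geq r$, the map in \eqref{eq:Er} is therefore a composite of $r-1$ ghosts into the nilpotent module $M_{s-r,s}$. Hence $\E^r_{-s,*}=0$.
\end{proof}

\begin{example}\label{exa:formal}
Let $R=A$ and $M=X$ have zero differentials. Write $\cell^A_\tc X$ as a complex $X\to N^0\to N^1\to\cdots$ with torsion-free injective $N^s$. The totalizations of its finite brutal truncations form an Adams tower. So $(*)$ collapses at $\E^2$, and
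\[\pi_mCM=\prod_sH^s(\cell^A_\tc X)_{m+s}.\]
For such $R$, the conditions of Theorem~\ref{thm:one} thus hold if and only if $\cell^A_\tc X$ is bounded for every $X$.
\end{example}

\begin{example}\label{exa:strict}
Let $B=k[y]/(y^2)$, let $K$ be the cone of $y\colon B\to B$, and let $R=\left(\begin{smallmatrix}B&K\\0&k\end{smallmatrix}\right)$. Let $e$ be the upper left idempotent and $\tc=\{X\mid eX=0\}$. Then $\cell^R_\tc M$ is the fibre of $M\to\Hom_B(eR,eM)$. Since $eR=B\oplus K$ is a two-term complex of free modules, a composite of two ghosts induces zero on $\pi_*\Hom_B(eR,e-)$. So $G^2M$ is the image of $\pi_*\cell^R_\tc M$, and condition (3) holds with $r=3$. Yet for $M=R$ and every $s\geq1$ we have $\E^2_{-s-1,*}=\Ext^s_B(eA,eA)\neq0$, since $k$ is a summand of $eA$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The words ``cellular'', ``torsion'' and ``ghost'', and the functor $C$, refer to $\tc$. Let $\Gamma_i$ be the $\kc_i$-colocalization of $R$-modules. By Lemma~\ref{lem:vanishing} and Theorem~\ref{thm:one}, it exists and is computed by a natural, strongly convergent spectral sequence of $A$-modules
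\begin{equation}\label{eq:Gamma}
H^*_i(\pi_*M)\ \Rightarrow\ \pi_*\Gamma_iM
\end{equation}
with at most $d+1$ columns.

\emph{Step 1. A $\kc_{i-1}$-null module $M$ is a finite extension of modules with $j$-pure homotopy, where $i\leq j\leq d$.}

The cone of $\Gamma_iM\to M$ is $\kc_i$-null. By descending induction on $i$, it is enough to show that $X=\pi_*\Gamma_iM$ is $i$-pure. The triangle shows that $\Gamma_iM$ is $\kc_{i-1}$-null, so the spectral sequence $H^*_{i-1}(X)\Rightarrow\pi_*\Gamma_{i-1}\Gamma_iM$ converges to zero. As $X\in\kc_i$, it is concentrated in two adjacent columns. Hence $H^*_{i-1}(X)=0$.

\emph{Step 2. If $\pi_*M$ is $j$-pure, then $\Gamma_jCM$ is cellular. If also $j>\delta$, then $CM=0$.}

By Lemma~\ref{lem:pure}, all terms $M_s$ of the minimal Adams tower have $j$-pure homotopy. If $j>\delta$, then $\tc\subseteq\kc_{j-1}$, so $j$-pure modules are torsion-free. The maps in the tower are then zero on homotopy, and $CM=0$.

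In general, $CM$ is the fibre of $1-\sigma$, where $\sigma$ is the endomorphism of $\Pi=\prod M_s$ given by the maps in the tower. The map $\pi_*\sigma$ factors through $\prod t\pi_*M_s$, which is a product of $j$-pure torsion modules. By Proposition~\ref{pro:product}, $\sigma$ acts as zero modulo torsion on $H^*_j(\pi_*\Pi)$. The same then holds on the $\E^\infty$-page of \eqref{eq:Gamma} for $\Pi$. So $\sigma^{d+1}$ acts as zero modulo torsion on $\pi_*\Gamma_j\Pi$. Therefore $1-\sigma$ has torsion kernel and cokernel on $\pi_*\Gamma_j\Pi$, and $\Gamma_jCM$ is cellular.

\emph{Step 3.} Let $\D_i$ be the thick subcategory generated by the cellular modules and the $\kc_{i-1}$-null modules. Then $\D(R)=\D_0\supseteq\D_1\supseteq\cdots$, and $\D_{d+1}$ consists of the cellular modules. If $\pi_*M$ is $j$-pure, then $CM\in\D_{j+1}$ by Step 2, since the cone of $\Gamma_jCM\to CM$ is $\kc_j$-null. The functor $C$ is exact and preserves cellular modules. So Step 1 shows that $C$ maps $\D_i$ into $\D_{i+1}$. The last part of Step 2 shows in the same way that $C$ maps $\D_{\delta+1}$ into the cellular modules. Thus $C^{d+1}M$ and $C^{\delta+2}M$ are both cellular for every $M$.
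\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:sharp}

Let $S=k[x_1,\dots,x_d]$, concentrated in degree zero, and put $x_{d+1}=1$. For $0\leq i\leq d$ set
\[ S_i=S/(x_1,\dots,x_i),\qquad Q_i=S_i[x_{i+1}^{-1}].\]
Let $T=\bigoplus_iS_i$ and let $R=\End_S(T)^{\mathrm{op}}$ be the derived endomorphism dga. Since $T$ is a compact generator, $\Hom_S(T,-)\colon\D(S)\to\D(R)$ is an equivalence \cite{Keller}. We use it to identify the two categories, so that $R$ corresponds to $T$.

The ring $A=\pi_*R$ is finite over its central subring $S$, and has idempotents $e_i$ given by the summands of $T$. Its part of negative degree is a nilpotent ideal, and its part of degree zero is triangular. So there is a surjection $A\to\prod S_i$ with nilpotent kernel. Let $I$ be the kernel of $A\to\prod S_i/(x_{i+1})$. Then $\dim I=d-1$, and
\[ \tc=\{X\mid e_iX[x_{i+1}^{-1}]=0\text{ for all }i\}.\]
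Indeed, both sides are hereditary torsion classes, and they contain the same $\prod S_i$-modules. The Koszul complex gives $\Hom_S(S_i,-)\simeq\Sigma^{-i}S_i\otimes_S-$. So a map $f$ in $\D(S)$ is a ghost if and only if $H_*(Q_i\otimes_Sf)=0$ for all $i$.

The only cellular object is zero. For suppose that $Q_i\otimes_SM=0$ for all $i$. Then $S_d\otimes_SM=0$. If $S_{i+1}\otimes_SM=0$, then $x_{i+1}$ acts invertibly on $S_i\otimes_SM$, so $S_i\otimes_SM\simeq Q_i\otimes_SM=0$. By descending induction, $M=0$.

Put $Q_{i,s}=S[x_{i+1}^{-1}]/(x_1^s,\dots,x_i^s)$ and $L_iM=\lim_sQ_{i,s}\otimes_SM$. This is the derived completion of $M[x_{i+1}^{-1}]$ at $(x_1,\dots,x_i)$.

\begin{lemma}\label{lem:adelic}
For $M\in\D(S)$ we have $CM\simeq\fib(M\to\prod_{i=0}^dL_iM)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:C} to $Y_0=M$ and $Y_s=\fib(M\to\prod_iQ_{i,s}\otimes_SM)$. For $j\neq i$ we have $Q_i\otimes_SQ_{j,s}=0$. By the Koszul resolution, $Q_i\otimes_SQ_{i,s}$ is an exterior algebra over $Q_i$ on $i$ generators, with zero differential. The transition maps multiply these generators by $x_1,\dots,x_i$, so they vanish in positive exterior degrees. It follows that each map $Q_i\otimes_SY_{s+1}\to Q_i\otimes_SY_s$ is zero, and the tower consists of ghosts.

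Each cone $M/Y_s$ is a finite extension of complexes over the rings $Q_i$. Such a complex is nilpotent, by the adjunction for $S\to Q_i$: as $Q_i$ has global dimension at most $d$, a composite of $d+1$ maps in $\D(Q_i)$ which vanish on homology is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(1)]
Since $x_{i+1}$ acts invertibly on $L_iM$, we have $L_jL_i=0$ for $j>i$. Since derived completion is idempotent \cite{DG}, the functor $L_i$ takes $M\to L_iM$ to an equivalence. Suppose $i\geq1$ and $L_jM=0$ for all $j>i$. Applying the functors $L_j$ to the triangle of Lemma~\ref{lem:adelic} gives
\[ L_jCM=0\ \text{ for }j\geq i,\qquad L_{i-1}CM\simeq\Sigma^{-1}L_{i-1}L_iM.\]
By induction,
\[ L_0C^dS\simeq\Sigma^{-d}L_0L_1\cdots L_dS\simeq\Sigma^{-d}k((x_d))\cdots((x_1))\neq0.\]
Here each completion is taken along a regular sequence, so it is the ordinary one. As $S$ is a summand of $T$, the module $C^dR$ is non-zero and hence not cellular. This settles the case $\delta=d-1$.

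For any $\delta<d$, take the example of dimension $\delta+1$ and form its product with a polynomial ring in $d$ variables, with the unit ideal in the new factor. For $\delta=d$, take the example of dimension $d$ and use the zero ideal in the new factor. In both cases $C$ is computed factor by factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(2)]
Let $d=1$, so that $S=k[x]$ and $T=S\oplus k$. Write $hY=\pi_*\Hom_S(T,Y)$; then $A=hS\oplus hk$. We know that $\cell^R_\tc R=0$. Every ghost into $k$ is zero. So $k$ is a retract of the module $I_0$ in its Adams tower, and $hk$ is a torsion-free injective. The module $h(S[x^{-1}])$ is null as a complex of $A$-modules, because the central element $x\in I$ acts invertibly on it.

Let $\beta\colon k\to\Sigma S\to\Sigma k$ be the Bockstein, and consider the complex
\[ hS\longrightarrow h(S[x^{-1}])\oplus hk\xrightarrow{(0,\beta)}h\Sigma k\xrightarrow{\ \beta\ }h\Sigma^2k\xrightarrow{\ \beta\ }\cdots\]
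with $hS$ in cohomological degree zero. Its $e_1$-part is exact, since $\Ext^*_S(k,k)=k[\beta]/(\beta^2)$ and $\Ext^*_S(k,S)$ maps isomorphically onto $k\beta$. Its $e_0$-part is
\[ S\longrightarrow S[x^{-1}]\oplus k\xrightarrow{\ 0\ }\Sigma k\xrightarrow{\ 0\ }\Sigma^2k\xrightarrow{\ 0\ }\cdots.\]
Thus $H^0=0$, $H^1\cong S[x^{-1}]/xS$ lies in internal degree $0$, and for $s\geq2$ the module $H^s\cong k$ lies in internal degree $s-1$. All of these are torsion, and the terms after $hS$ form a null complex. So the complex is $\cell^A_\tc hS=\cell^A_\tc A$, and $\E^2$ is as claimed. A page concentrated in one total degree supports no differentials.
\end{proof}

\begin{remark}
Keep this ring $A$, but take $R=M=A$ with zero differential. By Example~\ref{exa:formal}, $\pi_*CM=H^1\times\prod_{s\geq2}H^s$. This is torsion, since $I$ kills $H^s$ for $s\geq2$. So the same spectral sequence of $A$-modules, from $\E^2$ on, converges strongly to the colocalization over one dga and not over another. For a single module there is therefore no necessary and sufficient condition in terms of the pages alone.
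\end{remark}

The last example uses a ring which is Noetherian on one side only. That such rings can have infinite cohomological dimension is known from Sierra's work \cite{Sierra}.

\begin{proof}[Proof of Theorem~\ref{thm:three}(3)]
Let $B=k[x,\epsilon]/(\epsilon^2)$ with $|x|=2$, $|\epsilon|=1$ and zero differential. Let $N$ be the free left $B$-module on elements $b_j$ of degree $2j$, for $j\geq1$, and put $b_0=0$. Make $N$ a dg-bimodule by
\[ db_j=\epsilon b_{j-1},\qquad b_j\cdot\epsilon=0,\qquad b_j\cdot x=x^2b_{j-1}.\]
Then $N$ is semi-free on the left, $H_*N=k[x]b_1$, and $x$ acts as zero on $H_*N$ from the right. Let $R=B\oplus N$ be the square-zero extension. The ring $\pi_*R$ is a free left $k[x]$-module on $1,\epsilon,b_1$, and it maps onto $k[x]$ with nilpotent kernel. So it is a connected, left Noetherian PI ring of dimension one. A module is $I$-power torsion exactly when $x$ acts locally nilpotently on it.

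Consider $F\colon\D(R)\to\D(B[x^{-1}])$, $FM=B[x^{-1}]\otimes_BM$, with right adjoint $UY=\Hom_B(R,Y)$. A module $M$ is cellular if and only if $FM=0$, and $f$ is a ghost if and only if $\pi_*Ff=0$. We have
\[ FUY=Y\oplus\Phi Y,\qquad\text{where }\ \Phi Y=\Hom_B(N,Y)[x^{-1}]\]
and $B$ acts on $\Hom_B(N,Y)$ through its right action on $N$. The counit is the projection to $Y$. If $\pi_*J$ is injective, then $\pi_*\Hom_B(N,J)=\Hom_B(H_*N,\pi_*J)$ is killed by $x$. In that case $FUJ\simeq J$.

Starting from $M_0=M$, choose $FM_s\to J_s$ injective on homotopy, with $\pi_*J_s$ injective, and let $M_{s+1}$ be the fibre of the adjoint $M_s\to UJ_s$. Then $FM_{s+1}\to FM_s$ is zero on homotopy, and every ghost into $UJ_s$ is zero. So $CM\simeq\lim M_s$ by Lemma~\ref{lem:C}. The unit is an equivalence on each $UJ_s$, so the fibre of $M_s\to UFM_s$ does not depend on $s$. Also $\lim UFM_s=U\lim FM_s=0$. Hence $CM\simeq\fib(M\to UFM)$, and
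\[ FCM\simeq\Sigma^{-1}\Phi FM.\]

Let $Y\neq0$ be a $B[x^{-1}]$-module on which the differential and $\epsilon$ are zero. Both are then zero on $\Hom_B(N,Y)$. The element $x$ acts there by $(x\phi)(b_j)=x^2\phi(b_{j-1})$, which is injective. So $\Phi Y$ is again a non-zero module of the same kind. The module $FR$ has such a summand, namely $k[x^{\pm1}]b_1$. Therefore $FC^jR\simeq\Sigma^{-j}\Phi^jFR$ is non-zero for every $j$.
\end{proof}

\section{Application: loops on a space with finite fundamental group}\label{sec:loops}

The following algebras arise in the application of $(*)$ to the Eilenberg--Moore spectral sequence in \cite[Section 10]{Shamir}, where the modules are bounded above. Theorem~\ref{thm:two} applies to all of their modules.

\begin{corollary}
Let $X$ be a connected space with finite fundamental group $G$, such that $L=\pi_{>0}(\Omega X)\otimes\Q$ is finite-dimensional. Let $R=C_*(\Omega X;\Q)$, and let $\tc$ be the class of power torsion modules for the augmentation ideal. Then $\cell^R_\tc M\simeq C^2M$ for every $R$-module $M$.
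\end{corollary}
\begin{proof}
By the Milnor--Moore theorem, $A=UL\rtimes G$. By the Poincar\'e--Birkhoff--Witt theorem, $A$ is Noetherian of finite Gelfand--Kirillov dimension. This dimension drops by at least one in a proper quotient of a prime Noetherian algebra \cite[Section 8.3]{MR}. So $A$ has finite dimension in our sense. As $\delta=0$, it remains to check that $A$ is centrally separated.

Let $J\neq0$ be an ideal of a prime quotient $\bar A$, and let $\bar U$ be the image of $UL$. The rings $\bar U$ and $\bar A$ have the same Gelfand--Kirillov dimension, so $J\cap\bar U\neq0$. The nilradical of $\bar U$ is $G$-invariant and hence generates a nilpotent ideal of $\bar A$. So $\bar U$ is semiprime.

A non-zero homogeneous element of $J\cap\bar U$ generates a finite-dimensional module under the adjoint action of $L$. A non-zero element $z$ of top degree in this module graded-commutes with $\bar U$. Then $z^2$ is central in $\bar U$, and it is not nilpotent because $\bar U$ is semiprime. The elementary symmetric functions of the $G$-conjugates of $z^2$ are homogeneous, lie in $J$, and are central in $\bar A$. They are not all zero, since $z^2$ is not nilpotent.
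\end{proof}

\end{document}
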